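\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newcommand{\op}[1]{\left\Vert#1\right\Vert_{op}}
\newcommand{\dprod}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\VSP}{\mathrm{VSP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{\Large Quantum Communication Beyond the Square Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
A decision problem that is solved by one message of $Q$ qubits has a classical protocol of $O(2^{Q/2})$ bits, and the Vector in Subspace Problem attains this bound. We show that interactive quantum protocols go beyond it. First, we construct a promise problem that is solved with $Q$ qubits, with arbitrarily small constant error and no prior entanglement, while every randomized protocol for it needs $2^{2Q/3-O(\sqrt Q)}$ bits. Second, we show that two quantum messages already give a lower bound of $\Omega(2^{3Q/5}/Q^4)$. Both results follow from a general lower bound for estimating a bipartite observable, stated in terms of a factorization of the observable.
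\end{abstract}

\section{Introduction}\label{sec:intro}

How many classical bits can $Q$ qubits replace in a decision problem? Kremer \cite{kremer} showed that the answer is at most $2^{O(Q)}$, and Raz \cite{raz} showed that it is at least $2^{\Omega(Q)}$. This paper concerns the constant in the exponent.

The central example is the Vector in Subspace Problem ({\it VSP}). Alice holds a unit vector in $\bR^N$, Bob holds a subspace, and they must decide whether the vector lies in the subspace or in its orthogonal complement. One message of $\log_2N$ qubits solves it. Raz \cite{raz} gave a classical protocol of $O(\sqrt N)$ bits. Klartag and Regev \cite{kr} proved a lower bound of $\Omega(N^{1/3})$. Grupel \cite{grupel} proved $\Omega(\sqrt N)$ for protocols of bounded total rank, and Wang \cite{wang} recently proved $\Omega(\sqrt N)$ for all protocols.

Raz's protocol also applies to the version of VSP with a constant gap, and therefore simulates every one-way protocol of $Q$ qubits for a decision problem with $O(2^{Q/2})$ bits (see \cite[Appendix A]{montanaro} and \cite{gs}). So for one message the constant is exactly $1/2$. For sampling and search problems one message can replace $\Omega(2^Q)$ bits \cite{montanaro,adgg}. Interaction has been used to obtain separations that are large in terms of the input length \cite{bs,ssw}, and separations for total functions \cite{gavinsky}. As far as we know, however, no decision problem was known to need more than $O(2^{Q/2})$ classical bits, whatever the number of quantum messages.

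We show that such problems exist. In this paper quantum protocols use neither prior entanglement nor shared randomness. We write $R(f)$ for the number of bits that a classical protocol needs in order to solve $f$ with error at most $1/3$. Classical protocols may use shared randomness and any number of rounds, and we count the answer as one of the bits sent.

\begin{theorem}\label{thm:main}
Fix $0<\varepsilon<1/2$. For every large $Q$ there is a partial Boolean function $f$ that has a quantum protocol of at most $Q$ qubits with error at most $\varepsilon$, and
$$R(f)\geq 2^{2Q/3-C\sqrt Q}.$$
Here $C$ depends only on $\varepsilon$. For every fixed $k$ there is also such a function whose quantum protocol has $2k+1$ messages, with $R(f)=\Omega\left(2^{(2/3-1/(3k))Q}/Q^4\right)$.
\end{theorem}

A single reply is enough to pass the constant $1/2$.

\begin{theorem}\label{thm:two}
Fix $0<\varepsilon<1/2$. For every large $Q$ there is a partial Boolean function $f$ that has a quantum protocol of two messages and at most $Q$ qubits, with error at most $\varepsilon$, and
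$$R(f)=\Omega\left(2^{3Q/5}/Q^4\right).$$
\end{theorem}

The error must be controlled directly in these theorems, since repeating a protocol multiplies $Q$. We do not prove that $2/3$ is the largest possible constant. Our functions are also not explicit: they depend on fixed rotations whose existence is shown by a probabilistic argument.

The functions are restrictions of VSP with a gap. We write $|\cdot|$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix. We identify $\bR^a\otimes\bR^b$ with the space of $a\times b$ matrices, so that $(A\otimes B)Z=AZB^T$. A {\it reflection} is a symmetric orthogonal matrix. Let $J$ be a reflection on $\bR^a\otimes\bR^b$, and let $P_\pm=(I\pm J)/2$. In the problem $\VSP(J,n,\varepsilon)$, Alice receives an $a\times n$ matrix $u$ with $|u|=1$, and Bob receives an $n\times b$ matrix $V$ with $\op V\leq1$. They are promised that
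$$|P_+(uV)|^2\geq1-\varepsilon\qquad\text{or}\qquad|P_-(uV)|^2\geq1-\varepsilon,$$
and they must output the sign.

Alice's input is a state in dimension $N=an$, but she does not have to send all of it. She sends only the factor $\bR^n$. Bob applies $V$, and the two then measure $J$ on the state $uV$ that they share (see Appendix \ref{app:protocol}). For Theorem \ref{thm:main} we take $a$, $b$ and $n$ of order $\sqrt N$, and we find a reflection $J$ that can be measured with $\frac14\log_2N+O(1)$ qubits. The total is $Q=\frac34\log_2N+O(1)$. The classical complexity nevertheless remains $N^{1/2-o(1)}$, essentially the cost of Raz's protocol.

The lower bound depends on one property of $J$. For a finite family of matrices $\cA=(A_t)$ and $m\geq1$, define
$$\nu_m(\cA)=\sup_{|z|=1}\max\Big\{\Big|\sum_tz_tA_t\Big|,\ \sqrt m\,\Big\Vert\sum_tz_tA_t\Big\Vert_{op}\Big\}.$$

\begin{theorem}\label{thm:general}
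For every $0<\varepsilon<1/2$ there are constants $L,C_0\geq1$, with $L$ a power of two, such that the following holds. Let $b\geq\max\{La,C_0\}$ and $n=Lb$. Let $J=\sum_tA_t\otimes B_t$ be a reflection on $\bR^a\otimes\bR^b$, where all the matrices in $\cA=(A_t)$ and $\cB=(B_t)$ have trace zero. If $m\geq2$ and $R(\VSP(J,n,\varepsilon))\leq m$, then
$$\nu_m(\cA)\,\nu_m(\cB)\,\sqrt m\,\log^2m\geq b/C_0.$$
\end{theorem}

In the proof we join the two hard distributions by a path of mixtures of Gaussian measures, and differentiate the expected output along the path. This use of Gaussian interpolation follows the analyses of Forrelation by Raz and Tal \cite{rt} and by Bansal and Sinha \cite{bs}. The derivative is the correlation of a protocol, run on {\it independent} inputs, with an inner product $\dprod{\varphi(X)}{\chi(Y)}$ of two vectors of quadratic forms.

We show that this correlation is at most $\sqrt m\log^2m$, up to a constant, whenever $\varphi$ and $\chi$ are subgaussian up to scale $\sqrt m$. Estimating each rectangle separately would give only $m$, which is not enough to pass the constant $1/2$. For vectors with independent Gaussian or Boolean coordinates, bounds of order $\sqrt m$ are known from the work of Hadar, Liu, Polyanskiy and Shayevitz \cite{hlps} and of Girish, Sinha, Tal and Wu \cite{gstw}. The idea of adding messages that keep the rectangles ``clean'' is taken from \cite{gstw}, and a related decomposition appears in \cite{wang}. Our vectors have many more coordinates than the inputs do, so we need a version that assumes no independence between coordinates.

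In \S\ref{sec:applications} we construct the reflections and deduce Theorems \ref{thm:main} and \ref{thm:two}. In \S\ref{sec:proofs} we prove Theorem \ref{thm:general}. The letters $c,C$ denote positive constants that depend at most on $\varepsilon$ and may change from line to line.

\section{Applications to interactive protocols}\label{sec:applications}

We need reflections that are cheap to measure and have a factorization with small $\nu_m$. We obtain them by passing a small register back and forth, with a generic rotation applied at each stop. Let $\delta\geq2$ be a power of two. We write a matrix $U$ on $\bR^d\otimes\bR^\delta$ in $d\times d$ blocks,
$$U=\sum_{l,j=1}^\delta U^{lj}\otimes e_le_j^T.$$
The next two lemmas are proved in Appendix \ref{app:random}. The first is a finite dimensional relative of Haagerup's inequality for words in a free group \cite{haagerup}.

\begin{lemma}\label{lem:paths}
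Let $k\geq0$ and $d\geq\delta^{2k}$. There are orthogonal matrices $U_1,\ldots,U_k$ on $\bR^d\otimes\bR^\delta$ such that the products
$$K_w=U_k^{l_kj_k}\cdots U_1^{l_1j_1},\qquad w=(j_1,l_1,\ldots,j_k,l_k)\in\{1,\ldots,\delta\}^{2k},$$
satisfy $\op{\sum_wz_wK_w}\leq\lambda_k|z|$ for all $z$. Here $\lambda_k=(C/\sqrt\delta)^k$, and the empty product is the identity.
\end{lemma}

\begin{lemma}\label{lem:reflection}
Let $d\geq4$ be even.
\begin{enumerate}
\item[(i)] Let $(K_w)$ be a family of at most $\sqrt d$ matrices on $\bR^d$ with $\op{\sum_wz_wK_w}\leq\lambda|z|$ for all $z$. There is a reflection $S$ on $\bR^d$ such that, for all $z$,
$$\Big\Vert\sum_{w,w'}z_{ww'}K_w^TSK_{w'}\Big\Vert_{op}\leq C\lambda^2|z|.$$
\item[(ii)] If $d\geq\delta^2$, there is a reflection $S$ on $\bR^d\otimes\bR^\delta$ such that $\Vert\sum_{l,j}z_{lj}S^{lj}\Vert_{op}\leq C|z|/\sqrt\delta$ for all $z$.
\end{enumerate}
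\end{lemma}

To make the factors traceless we give each party one more qubit. Let $D=\mathrm{diag}(1,-1)$. For a reflection $J_0=\sum_tA_t^0\otimes B_t^0$ on $\bR^{a_0}\otimes\bR^{b_0}$, put $a=2a_0$, $b=2b_0$ and
\begin{equation}\label{eq:balance}
A_t=A_t^0\otimes D,\qquad B_t=B_t^0\otimes D,\qquad J=\sum_tA_t\otimes B_t.
\end{equation}
Then $J$ is a reflection, since it equals $J_0\otimes D\otimes D$ after reordering the factors. The matrices $A_t$ and $B_t$ have trace zero, and operator norms of linear combinations are unchanged.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k\geq1$, let $L$ be as in Theorem \ref{thm:general}, and put
$$a_0=\delta^{4k},\qquad b_0=L\delta^{4k},\qquad d=b_0/\delta\geq\delta^{2k}.$$
Alice's space is $\bR^{a_0}$ and Bob's space is $\bR^{b_0}=\bR^d\otimes\bR^\delta$. By Lemma \ref{lem:paths}, choose $U_1,\ldots,U_k$ on $\bR^{a_0}\otimes\bR^\delta$, and $\tilde U_1,\ldots,\tilde U_{k-1}$ on $\bR^d\otimes\bR^\delta$. Regard all of them as acting on $\bR^{a_0}\otimes\bR^d\otimes\bR^\delta$, and let
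$$W=U_k\tilde U_{k-1}U_{k-1}\cdots\tilde U_1U_1.$$
Expanding in blocks gives $W=\sum_wK_w\otimes\tilde K_w$, where $K_w$ is as in Lemma \ref{lem:paths} and
$$\tilde K_w=\left(\tilde U_{k-1}^{j_kl_{k-1}}\cdots\tilde U_1^{j_2l_1}\right)\otimes e_{l_k}e_{j_1}^T.$$
The square of the operator norm of a block matrix is at most the sum of the squares of the operator norms of its blocks. Applying Lemma \ref{lem:paths} to each of the $\delta^2$ blocks, we get
$$\Big\Vert\sum_wz_w\tilde K_w\Big\Vert_{op}\leq\lambda_{k-1}|z|.$$
There are $\delta^{2k}=\sqrt{a_0}$ indices $w$. So Lemma \ref{lem:reflection}(i) gives reflections $S$ on $\bR^{a_0}$ and $\tilde S$ on $\bR^{b_0}$ for the families $(K_w)$ and $(\tilde K_w)$. Define
$$J_0=W^T(S\otimes\tilde S)W=\sum_{w,w'}\left(K_w^TSK_{w'}\right)\otimes\left(\tilde K_w^T\tilde S\tilde K_{w'}\right).$$
Define $J$ by (\ref{eq:balance}), and let $n=Lb$ and $f=\VSP(J,n,\varepsilon)$. By Appendix \ref{app:protocol}, $f$ has a quantum protocol with error at most $\varepsilon$ that uses $2k+1$ messages and
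\begin{equation}\label{eq:cost}
\log_2n+2k\log_2\delta+1=6k\log_2\delta+\log_2(4L^2)
\end{equation}
qubits.

Assume that $\delta^k$ is large, and let $m=\max\{R(f),2\}$. Suppose that $m\leq a$. The Hilbert--Schmidt norm of an $a\times a$ matrix is at most $\sqrt a$ times its operator norm. Hence
$$\nu_m(\cA)\leq C\sqrt a\,\lambda_k^2,\qquad\nu_m(\cB)\leq C\sqrt b\,\lambda_{k-1}^2.$$
Since $a\leq b$, Theorem \ref{thm:general} gives
\begin{equation}\label{eq:lower}
m\log^4m\geq c\,\lambda_k^{-4}\lambda_{k-1}^{-4}\geq C^{-k}\delta^{4k-2}.
\end{equation}
If $m>a=2\delta^{4k}$, then the last bound in (\ref{eq:lower}) holds trivially.

Given $Q$, take $\log_2\delta=\lfloor\sqrt Q\rfloor$, and let $k$ be the largest integer for which (\ref{eq:cost}) is at most $Q$. Then $k=O(\sqrt Q)$ and $4k\log_2\delta\geq2Q/3-O(\sqrt Q)$. So (\ref{eq:lower}) proves the first claim. For the second claim, keep $k$ fixed and take the largest $\delta$ for which (\ref{eq:cost}) is at most $Q$. Then $\delta\geq c\,2^{Q/(6k)}$, and (\ref{eq:lower}) gives the stated bound.
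\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\delta\geq L$ be large, and put $a_0=d=\delta^3$ and $b_0=d\delta=\delta^4$. Let $S$ be the reflection on $\bR^{a_0}\otimes\bR^\delta$ from Lemma \ref{lem:reflection}(ii). We let it act on Alice's space together with Bob's factor $\bR^\delta$:
$$J_0=\sum_{l,j}S^{lj}\otimes\left(I_d\otimes e_le_j^T\right).$$
Define $J$ by (\ref{eq:balance}), and let $n=Lb$ and $f=\VSP(J,n,\varepsilon)$. By Appendix \ref{app:protocol}, $f$ has a protocol of two messages and $\log_2n+\log_2\delta+1=5\log_2\delta+O(1)$ qubits.

Let $m=\max\{R(f),2\}$, and suppose that $m\leq\delta^3$. Then $\nu_m(\cA)\leq C\sqrt{a/\delta}\leq C\delta$. For a $\delta\times\delta$ matrix $z$, the matrix $I_d\otimes z\otimes D$ has Hilbert--Schmidt norm $\sqrt{2d}\,|z|$ and operator norm at most $|z|$. So $\nu_m(\cB)\leq\sqrt2\,\delta^{3/2}$. Theorem \ref{thm:general} gives
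$$\delta^{5/2}\sqrt m\log^2m\geq c\,\delta^4,$$
that is, $m\log^4m\geq c\,\delta^3$. This also holds if $m>\delta^3$. It remains to take the largest $\delta$ for which the protocol uses at most $Q$ qubits.
\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with the correlation bound for independent inputs. All sets and protocols are assumed to be measurable, and sets of measure zero are discarded.

\begin{proposition}\label{prop:level}
Let $m\geq2$ be an integer. Let $X,Y$ be independent, and let $\varphi=\varphi(X)$ and $\chi=\chi(Y)$ be random vectors in the same Euclidean space. Assume that
\begin{equation}\label{eq:mgf}
\bE e^{\dprod z\varphi}\leq e^{|z|^2},\qquad\bE e^{\dprod z\chi}\leq e^{|z|^2}\qquad\text{for all }|z|\leq\sqrt m.
\end{equation}
Let $F(X,Y)\in\{-1,1\}$ be the output of a deterministic protocol of at most $m$ bits. Then
$$\left|\bE F\dprod\varphi\chi\right|\leq C\sqrt m\log^2m,$$
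where $C$ is a universal constant.
\end{proposition}

We fix some notation for the proof. Expanding (\ref{eq:mgf}) at $z=0$ shows that $\varphi$ and $\chi$ are centered, with covariance at most $2I$. For a set $A$ of Alice's inputs, let $\bar\varphi(A)=\bE[\varphi\mid X\in A]$. Define $\bar\chi(B)$ in the same way. For a rectangle $\Omega=A\times B$, put
$$h(\Omega)=\log\frac1{\bP(\Omega)},\qquad\Phi(\Omega)=|\bar\varphi(A)|^2+|\bar\chi(B)|^2.$$
We call $\Omega$ {\it large} if $h(\Omega)\leq4m$. For every unit vector $v$, condition (\ref{eq:mgf}) gives
\begin{equation}\label{eq:conditional}
\bE\left[e^{\sqrt m\dprod v\varphi}\ \middle|\ X\in A\right]\leq e^{m+h(\Omega)}.
\end{equation}
By Jensen's inequality, $|\bar\varphi(A)|\leq(m+h(\Omega))/\sqrt m$. The same holds for $\bar\chi(B)$.

\begin{lemma}\label{lem:energy}
Let a large rectangle be partitioned into at most $4^m$ rectangles, and let $\Omega$ be a random part, chosen with its conditional probability. Then $\bE\,\Phi(\Omega)^2\leq Cm^2$. In particular, $\bE\,\Phi(\Omega)\leq Cm$.
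\end{lemma}

\begin{proof}
The parts of conditional probability less than $4^{-m}e^{-s}$ have total conditional probability at most $e^{-s}$. Hence $\bP(h(\Omega)>6m+s)\leq e^{-s}$ for all $s\geq0$. Now use $\Phi\leq2(m+h)^2/m$.
\end{proof}

Let $\kappa=C_1\log m\geq2$, where the universal constant $C_1$ is chosen below. A split of $A$ into sets $A_0,A_1$, of conditional probabilities $p_0,p_1$, has {\it gain}
$$\sum_ip_i|\bar\varphi(A_i)|^2-|\bar\varphi(A)|^2=\sum_ip_i|\bar\varphi(A_i)-\bar\varphi(A)|^2.$$
We call $A$ {\it clean} if no split has gain larger than $\kappa$. Clean sets of Bob's inputs are defined in the same way. A rectangle is {\it good} if it is large and both of its sides are clean.

The whole input space is good. Indeed, the covariance bound and the Cauchy--Schwarz inequality give $|\bar\varphi(A_1)|^2\leq2p_0/p_1$ for any split of Alice's whole space. So the gain, which equals $(p_1/p_0)|\bar\varphi(A_1)|^2$, is at most $2$.

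\begin{lemma}\label{lem:clean}
If $A\times B$ is good, then the covariance of $\varphi$ given $X\in A$ is at most $C\kappa\log m\cdot I$. The same holds for $\chi$ given $Y\in B$.
\end{lemma}

\begin{proof}
We condition on $X\in A$ throughout. Fix a unit vector $v$, and let $\xi=\dprod v{\varphi-\bar\varphi(A)}$. For $s>0$, splitting off the set $\{\xi>s\}$ has gain at least $s^2\bP(\xi>s)$. The same holds for $-\xi$. Hence $\bP(|\xi|>s)\leq2\kappa/s^2$.

By (\ref{eq:conditional}) and Markov's inequality,
$$\bP\left(|\dprod v\varphi|\geq5\sqrt m+s\right)\leq2e^{-s\sqrt m},$$
and so $\bE\xi^4\leq Cm^2$. Therefore
$$\bE\xi^2\leq1+\int_1^m2s\cdot\frac{2\kappa}{s^2}\,ds+\frac{\bE\xi^4}{m^2}\leq C\kappa\log m.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
We pad the protocol so that it always sends exactly $m$ bits, and refine it as follows. After each original bit, the parties repeat the following step for as long as it applies. If the current rectangle is large, one of its sides is not clean, and fewer than $m$ extra bits have been sent in total, then the owner of that side sends an extra bit. This bit is the indicator of a split with gain larger than $\kappa$, fixed in advance for that node.

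The refined protocol sends at most $2m$ bits. Let $\Omega_0$ be the whole space. Let $\Omega_i=A_i\times B_i$ be the rectangle reached after the $i$-th original bit and the extra bits that follow it. The sequences $\varphi_i=\bar\varphi(A_i)$ and $\chi_i=\bar\chi(B_i)$ are martingales that start at zero. The output is constant on $\Omega_m$, and $X,Y$ are independent given $\Omega_m$. So, with $\ell=\dprod{\varphi_m}{\chi_m}$,
$$\left|\bE F\dprod\varphi\chi\right|=|\bE F\ell|\leq\bE|\ell|.$$
Since $|\ell|\leq\Phi(\Omega_m)$, Lemma \ref{lem:energy} gives $\bE\ell^2\leq Cm^2$. This proves the proposition for bounded $m$, so we may assume that $m$ is large.

Let $G$ be the event that $\Omega_0,\ldots,\Omega_m$ are all good. We first show that
\begin{equation}\label{eq:bad}
\bP(G^c)\leq2/m.
\end{equation}
If $G$ fails, then either $\Omega_m$ is not large, or $m$ extra bits were sent. The first event has probability at most $4^me^{-4m}\leq1/m$.

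For the second event, consider any node of the refined protocol. If its rectangle is not large, then no more extra bits are sent. If it is large, then from this node on $\Phi$ is a nonnegative submartingale. Its expected increase at each extra bit is more than $\kappa$, and its expected final value is at most $Cm$, by Lemma \ref{lem:energy}. So from every node, the expected number of further extra bits is at most $Cm/\kappa$. By Markov's inequality, the probability of sending at least $\lceil2Cm/\kappa\rceil$ further extra bits is at most $1/2$. Applying this repeatedly, we see that $m$ extra bits are sent with probability at most $2^{1-\kappa/(3C)}$. This is at most $1/m$ if $C_1$ is large enough, which proves (\ref{eq:bad}). By the Cauchy--Schwarz inequality,
$$\bE|\ell|1_{G^c}\leq C\sqrt m.$$

We now estimate $\ell$ on $G$. For an interval of integers $I=(p,r]$, write $\varphi_I=\varphi_r-\varphi_p$ and $\chi_I=\chi_r-\chi_p$. If $I$ has length at least two, split it as evenly as possible into $I'=(p,q]$ and $I''=(q,r]$. Then
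$$\dprod{\varphi_I}{\chi_I}=\dprod{\varphi_{I'}}{\chi_{I'}}+\dprod{\varphi_{I''}}{\chi_{I''}}+\dprod{\varphi_{I''}}{\chi_{I'}}+\dprod{\varphi_{I'}}{\chi_{I''}}.$$
We apply this recursively, starting from $(0,m]$. There are at most $\lceil\log_2m\rceil$ generations of split intervals.

On $G$, the intervals of length one contribute nothing. Indeed, if $\Omega_{i-1}$ is good, then the side of the party who does not send the $i$-th original bit is clean and stays unchanged. So one of the two increments is zero. Hence on $G$ we have $\ell=\sum_I(\zeta_I+\zeta_I')$, where the sum is over the split intervals and
$$\zeta_I=1_{\{\Omega_q\text{ is good}\}}\dprod{\varphi_{I''}}{\chi_{I'}},\qquad\zeta_I'=1_{\{\Omega_q\text{ is good}\}}\dprod{\varphi_{I'}}{\chi_{I''}}.$$

The variable $\zeta_I$ is determined by the transcript up to time $r$. Given the transcript up to time $q$, it has mean zero, and the vector $\chi_{I'}$ is fixed. Since $\varphi_r$ is a conditional expectation of $\varphi$, Lemma \ref{lem:clean} gives
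$$\bE\zeta_I^2\leq C\log^2m\cdot\bE|\chi_{I'}|^2.$$
The intervals of one generation are disjoint. So the corresponding variables $\zeta_I$ are orthogonal, and so are the increments $\chi_{I'}$. Summing over one generation,
$$\bE\Big(\sum_I\zeta_I\Big)^2\leq C\log^2m\cdot\bE|\chi_m|^2\leq Cm\log^2m.$$
The same holds for $\zeta_I'$. Summing over the generations gives $\bE|\ell|1_G\leq C\sqrt m\log^2m$.
\end{proof}

Next we apply the proposition to quadratic forms. A {\it standard Gaussian matrix} is a matrix with independent $N(0,1)$ entries.

\begin{proposition}\label{prop:quadratic}
Let $X$ and $Y$ be independent standard Gaussian matrices of sizes $a\times n$ and $n\times b$. Let $\cA=(A_t)$ and $\cB=(B_t)$ be families of traceless matrices, and put
$$H(X,Y)=\sum_t\dprod{X^TA_tX}{YB_tY^T}.$$
If $F$ is the output of a deterministic protocol of at most $m$ bits, $m\geq2$, in which Alice holds $X$ and Bob holds $Y$, then
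$$|\bE FH|\leq C\,\nu_m(\cA)\,\nu_m(\cB)\sqrt m\log^2m.$$
\end{proposition}

\begin{proof}
We may assume that $\nu=\nu_m(\cA)$ and $\nu_m(\cB)$ are positive. Let $\varphi(X)=(X^TA_tX)_t/(4\nu)$. For a family $z=(z_t)$ of $n\times n$ matrices, we have
$$\dprod z\varphi=\frac{\dprod X{MX}}{4\nu},\qquad M=\sum_tA_t\otimes z_t,$$
where $X$ is viewed as a vector in $\bR^a\otimes\bR^n$. The $(i,j)$ block of $M$ is $\sum_t(z_t)_{ij}A_t$. Summing the squares of the norms of the blocks gives
$$|M|\leq\nu|z|,\qquad\op M\leq\nu|z|/\sqrt m.$$
Also $\mathrm{Tr}\,M=0$. So for $|z|\leq\sqrt m$, the eigenvalues $\beta_i$ of $(M+M^T)/(8\nu)$ satisfy $|\beta_i|\leq1/4$, $\sum\beta_i=0$ and $\sum\beta_i^2\leq|z|^2/16$. Hence
$$\bE e^{\dprod z\varphi}=\prod_i(1-2\beta_i)^{-1/2}\leq\exp\Big(\sum_i(\beta_i+2\beta_i^2)\Big)\leq e^{|z|^2}.$$
The same argument applies to $\chi(Y)=(YB_tY^T)_t/(4\nu_m(\cB))$. Since $H=16\,\nu_m(\cA)\nu_m(\cB)\dprod\varphi\chi$, the claim follows from Proposition \ref{prop:level}.
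\end{proof}

We now define the hard distributions. Let $\eta=\varepsilon/32$, and let $L$ be a power of two with
$$L\geq1000\,\eta^{-2}\log(3/\eta).$$
From here on, $J,a,b,n$ are as in Theorem \ref{thm:general}, and $b$ is large in terms of $\varepsilon$.

For an $a\times b$ matrix $\Gamma$ with $\op\Gamma\leq1$, let $\mu_\Gamma$ be the following jointly Gaussian law. Each of $X\in\bR^{a\times n}$ and $Y\in\bR^{n\times b}$ is a standard Gaussian matrix, and
$$\bE X_{\alpha i}Y_{j\beta}=\begin{cases}\Gamma_{\alpha\beta}&i=j,\\0&i\neq j.\end{cases}$$
From $(X,Y)$ the parties form the inputs $u=X/|X|$ and $V=Y/\op Y$.

The matrix $\Gamma$ is itself random. Put $\sigma=(1-4\eta)/\sqrt b$. For $\tau\in[-1,1]$, let $\Gamma_\tau$ be a centered Gaussian vector in $\bR^a\otimes\bR^b$ with covariance $\sigma^2(I+\tau J)$. Note that $\Gamma_{\pm1}$ lies in the range of $P_\pm$.

\begin{lemma}\label{lem:promise}
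For every $\tau\in[-1,1]$,
\begin{equation}\label{eq:norm}
\bP\left(\op{\Gamma_\tau}>1-2\eta\right)\leq e^{-\eta^2b/8}.
\end{equation}
Moreover, fix a sign, draw $\Gamma=\Gamma_{\pm1}$, and draw $(X,Y)$ from $\mu_\Gamma$ if $\op\Gamma\leq1$. With probability at least $0.99$ we have $\op\Gamma\leq1-2\eta$ and $|P_\pm(uV)|^2\geq1-\varepsilon/2$.
\end{lemma}

\begin{proof}
Fix a unit vector $x\in\bR^a$. The Gaussian vector $\Gamma_\tau^Tx$ has covariance
$$\sigma^2\Big(I+\tau\sum_t\dprod x{A_tx}B_t\Big).$$
This matrix has operator norm at most $2\sigma^2$. Its trace is $\sigma^2b$, since the $B_t$ are traceless. By Gaussian concentration,
$$\bP\left(|\Gamma_\tau^Tx|>1-3\eta\right)\leq e^{-\eta^2/(4\sigma^2)}\leq e^{-\eta^2b/4}.$$
We take a union bound over an $\eta$-net of the unit sphere of $\bR^a$ with at most $(3/\eta)^a$ points. Since $(1-3\eta)/(1-\eta)\leq1-2\eta$ and $b\geq La$, this gives (\ref{eq:norm}).

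The variable $|\Gamma_\tau|^2$ has mean $\sigma^2ab$ and variance at most $8\sigma^4ab$. So $|\Gamma_\tau|\geq(1-5\eta)\sqrt a$ with probability tending to one as $b\to\infty$. Under $\mu_\Gamma$, the entry $(XY)_{\alpha\beta}$ is a sum of $n$ independent variables with mean $\Gamma_{\alpha\beta}$ and variance at most $2$. Hence
$$\bE\left|XY/n-\Gamma\right|^2\leq2ab/n=2a/L,$$
and $|XY/n-\Gamma|\leq\eta\sqrt a$ with probability at least $0.998$. Finally, with probability tending to one, $|X|\leq(1+\eta)\sqrt{an}$ and
$$\op Y\leq\sqrt n+2\sqrt b\leq(1+\eta)\sqrt n$$
(see \cite[Corollary 5.35]{vershynin}). When all these events hold and $P_\pm\Gamma=\Gamma$, we get
$$|P_\pm(uV)|\geq\frac{1-6\eta}{(1+\eta)^2}\geq1-8\eta.$$
The square of the right hand side is at least $1-16\eta=1-\varepsilon/2$.
\end{proof}

The slack between $\varepsilon/2$ and $\varepsilon$ shows that our lower bounds persist when the inputs are restricted to sufficiently fine finite nets. Each party simply replaces its input by the nearest point of its net.

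\begin{proof}[Proof of Theorem \ref{thm:general}]
Consider a randomized protocol of at most $m$ bits with error at most $1/3$. We let it output a sign on all inputs, including those outside the promise. Let $F(X,Y)\in[-1,1]$ be its expected output on $(u,V)$, and put
$$g(\Gamma)=\bE_{\mu_\Gamma}F.$$

We first compute the derivatives of $g$ in the region $\op\Gamma<1-\eta$. There we may write
$$(X,Y)=(X_0,Y_0)+\sqrt\eta\,(X',Y').$$
Here $X'$ and $Y'$ are standard Gaussian matrices, independent of each other and of $(X_0,Y_0)$. The pair $(X_0,Y_0)$ is Gaussian. Each of its two parts has covariance $(1-\eta)I$, and their cross covariance is that of $\mu_\Gamma$. Averaging $F$ over $X',Y'$ gives a smooth function $F_\eta(X_0,Y_0)$ with bounded derivatives of all orders, and $g(\Gamma)=\bE F_\eta(X_0,Y_0)$.

The formula for differentiating a Gaussian expectation with respect to a covariance \cite{price} shows that $g$ is smooth in this region. It also shows that applying $\partial/\partial\Gamma_{\alpha\beta}$ to $g$ amounts to applying
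$$\sum_{i=1}^n\frac{\partial^2}{\partial X_{\alpha i}\,\partial Y_{i\beta}}$$
to $F_\eta$ under the expectation. We integrate by parts in $X'$ and $Y'$. For the first derivatives this gives
$$\left|\frac{\partial g}{\partial\Gamma_{\alpha\beta}}\right|=\eta^{-1}\left|\bE\left[F(X,Y)\,(X'Y')_{\alpha\beta}\right]\right|\leq\sqrt n/\eta.$$
For the second derivatives it gives
\begin{align*}
\frac{\partial^2g}{\partial\Gamma_{\alpha\beta}\,\partial\Gamma_{\alpha'\beta'}}
=\eta^{-2}\,\bE\Big[F(X,Y)\sum_{i,j}&\left(X'_{\alpha i}X'_{\alpha'j}-1_{\{\alpha=\alpha',\,i=j\}}\right)\\
&\times\left(Y'_{i\beta}Y'_{j\beta'}-1_{\{\beta=\beta',\,i=j\}}\right)\Big].
\end{align*}
Multiply by $\sum_t(A_t)_{\alpha\alpha'}(B_t)_{\beta\beta'}$ and sum over the indices. The terms that contain an indicator vanish, because $A_t$ and $B_t$ are traceless. With $H$ as in Proposition \ref{prop:quadratic}, we obtain
$$\dprod J{\nabla^2g(\Gamma)}=\eta^{-2}\,\bE\left[F(X_0+\sqrt\eta X',Y_0+\sqrt\eta Y')\,H(X',Y')\right].$$
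Now fix $X_0$, $Y_0$ and the coins of the protocol. What remains is a deterministic protocol of at most $m$ bits on the independent inputs $X'$ and $Y'$. So Proposition \ref{prop:quadratic} gives
\begin{equation}\label{eq:hessian}
\left|\dprod J{\nabla^2g(\Gamma)}\right|\leq C\,\nu_m(\cA)\,\nu_m(\cB)\sqrt m\log^2m\qquad\text{whenever }\op\Gamma<1-\eta.
\end{equation}

To extend $g$ to all matrices we use a cutoff. Let $\vartheta$ be the convolution of the indicator of $\{\op\Gamma\leq1-3\eta/2\}$ with a product of smooth one dimensional probability densities. We obtain these densities by rescaling a fixed bump function to the interval $[-\eta/(4b),\eta/(4b)]$. A matrix with entries in this interval has operator norm at most $\eta/4$. So $0\leq\vartheta\leq1$, the function $\vartheta$ equals one on a neighborhood of $\{\op\Gamma\leq1-2\eta\}$, and its support lies in $\{\op\Gamma<1-\eta\}$. Its first and second partial derivatives are at most $Cb^2$ in absolute value.

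The product $\vartheta g$, extended by zero, is smooth and compactly supported. Let
$$\psi(\tau)=\bE\,(\vartheta g)(\Gamma_\tau).$$
On a promised input, the expected output times the correct sign is at least $1/3$. So Lemma \ref{lem:promise} gives $\psi(1)\geq0.99/3-0.01>0.3$, and similarly $\psi(-1)<-0.3$.

On the other hand, differentiating with respect to the covariance of $\Gamma_\tau$,
$$\psi'(\tau)=\frac{\sigma^2}2\,\bE\dprod J{\nabla^2(\vartheta g)(\Gamma_\tau)}.$$
The term $\vartheta\dprod J{\nabla^2g}$ is bounded by (\ref{eq:hessian}). Each of the other terms contains a derivative of $\vartheta$. These terms are bounded by a fixed polynomial in $b$, and they vanish unless $\op{\Gamma_\tau}>1-2\eta$. By (\ref{eq:norm}), their expectation tends to zero as $b\to\infty$, uniformly in $\tau$. Since $\sigma^2\leq1/b$, integrating over $\tau\in[-1,1]$ gives, for large $b$,
$$0.6\leq\frac Cb\,\nu_m(\cA)\,\nu_m(\cB)\sqrt m\log^2m+0.1.$$
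This proves the theorem.
\end{proof}

\appendix

\section{The quantum protocols}\label{app:protocol}

Both protocols begin in the same way. Alice prepares the state $u\in\bR^a\otimes\bR^n$ and sends its second factor to Bob, using $\log_2n$ qubits. Since $\op V\leq1$, Bob can perform a measurement with two outcomes in which $V^T:\bR^n\to\bR^b$ is the operator of the first outcome. If the second outcome occurs, he continues with a fixed state of $\bR^b$. On the first outcome, the parties share the unnormalized state
$$(I\otimes V^T)u=uV.$$
They then measure $J$ and output the result. The probability of the output $\pm1$ is at least $|P_\pm(uV)|^2$, so the error is at most $\varepsilon$. It remains to describe how $J$ is measured.

In Theorem \ref{thm:main}, Bob holds a register $\bR^\delta$. For $r=1,\ldots,k$, he sends it to Alice, who applies $U_r$ and returns it. If $r<k$, Bob then applies $\tilde U_r$. Altogether this applies $W$. After applying $U_k$, Alice measures $S\otimes D$ on her own space $\bR^a$, and attaches the outcome to her last message. Bob measures $\tilde S\otimes D$ and outputs the product of the two outcomes. This measures $J$, using $2k$ messages and $2k\log_2\delta+1$ qubits.

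In Theorem \ref{thm:two}, Bob measures $D$ on his additional qubit. He sends the outcome and the register $\bR^\delta$ to Alice. She measures $S\otimes D$ and outputs the product of the two outcomes. This uses one message of $\log_2\delta+1$ qubits.

For comparison, Bob knows the operator $E=(I\otimes V)P_+(I\otimes V^T)$ on $\bR^a\otimes\bR^n$. It satisfies $0\leq E\leq I$, and the promise implies that $\dprod u{Eu}$ is either at least $1-\varepsilon$ or at most $\varepsilon$. So Raz's protocol solves $\VSP(J,n,\varepsilon)$ with $O(\sqrt{an})$ bits \cite[Appendix A]{montanaro}. For the functions in the first part of Theorem \ref{thm:main} this is $O(2^{2Q/3})$. Their classical complexity is therefore $2^{(2/3-o(1))Q}$.

\section{Estimates for random rotations}\label{app:random}

We use concentration of measure on the rotation group \cite[Theorem 5.17]{meckes}. Let $O$ be uniformly distributed on $SO(p)$, $p\geq3$, and let $T$ be a function that is $\lambda$-Lipschitz with respect to the Hilbert--Schmidt norm. Then
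$$\bP\left(|T(O)-\bE T|\geq s\right)\leq2e^{-cps^2/\lambda^2},$$
where $c>0$ is universal.

\begin{lemma}\label{lem:trilinear}
For each $O\in SO(p)$, let $T_O$ be a trilinear form on $\bR^{d_1}\times\bR^{d_2}\times\bR^{d_3}$. Assume that for all unit vectors $x,y,z$, the function $O\mapsto T_O(x,y,z)$ is $\lambda$-Lipschitz and has mean zero. Then there is $O$ such that, for all unit vectors $x,y,z$,
$$|T_O(x,y,z)|\leq C\lambda\sqrt{(d_1+d_2+d_3)/p}.$$
\end{lemma}

\begin{proof}
Choose $1/6$-nets of the three unit spheres, with at most $13^{d_i}$ points each. By trilinearity, the supremum of $|T_O|$ over the spheres is at most twice its maximum over the nets. Now apply the concentration inequality and a union bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
We choose the matrices one at a time. The case $k=0$ is trivial. Assume that $U_1,\ldots,U_{k-1}$ have been chosen, with products $K_{w'}$. For a unit vector $z=(z_{w'jl})$, put $M_{lj}=\sum_{w'}z_{w'jl}K_{w'}$. By the induction hypothesis,
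$$\sum_{l,j}\op{M_{lj}}^2\leq\lambda_{k-1}^2.$$
For $O\in SO(d\delta)$ and unit vectors $x,y\in\bR^d$, let
$$T_O(x,y,z)=\sum_{l,j}\dprod y{O^{lj}M_{lj}x}.$$
This is the inner product of $O$ with the matrix whose blocks are $y(M_{lj}x)^T$. That matrix has Hilbert--Schmidt norm at most $\lambda_{k-1}$. So $T_O(x,y,z)$ is $\lambda_{k-1}$-Lipschitz in $O$, and it has mean zero because $\bE O=0$. The three dimensions add up to $2d+\delta^{2k}\leq3d$. Lemma \ref{lem:trilinear} gives $U_k=O$ with
$$\Big\Vert\sum_wz_wK_w\Big\Vert_{op}\leq C\lambda_{k-1}\sqrt{3/\delta}$$
for all unit vectors $z$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reflection}]
In both parts we take $S=O^TS_0O$, where $S_0$ is a fixed reflection of trace zero. Then $\bE S=0$, and the map $O\mapsto S$ is $2$-Lipschitz. Let $x,y,z$ be unit vectors.

For (i), let $N_x$ be the matrix with columns $K_wx$. By assumption, $\op{N_x}\leq\lambda$. We have
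$$\sum_{w,w'}z_{ww'}\dprod x{K_w^TSK_{w'}y}=\dprod S{N_xzN_y^T},\qquad\left|N_xzN_y^T\right|\leq\lambda^2.$$
So this trilinear form is $2\lambda^2$-Lipschitz in $O\in SO(d)$ and has mean zero. Its three dimensions add up to at most $3d$, and Lemma \ref{lem:trilinear} applies.

For (ii), we have
$$\sum_{l,j}z_{lj}\dprod x{S^{lj}y}=\dprod S{xy^T\otimes z}.$$
This form is $2$-Lipschitz in $O\in SO(d\delta)$ and has mean zero. Its three dimensions add up to $2d+\delta^2\leq3d$, so Lemma \ref{lem:trilinear} gives the bound $C/\sqrt\delta$.
\end{proof}

\end{document}
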